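# Exact scaling exponents of a noisy neural field with quenched anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connections between neurons have preferred directions that vary from place to place. A one-loop calculation by Zang *et al.* predicts that, above two dimensions, such quenched anisotropy lowers the dynamic exponent of a linearized Wilson–Cowan field from two to one. We determine the scaling limit of a lattice form of this model rigorously, for every $d\ge3$ and every strength of the anisotropy. There is no advective phase. The limit is the Edwards–Wilkinson equation, with $z=2$, $\alpha=1-d/2$ and a strictly enhanced noise. We then let the inverse coupling strength of each population have a power-law tail. This produces three further phases, whose exponents and limiting equations we obtain exactly. In one of them a sparse set of populations drives the whole field. In the other two, white input is converted into noise of $1/f$ type.

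## I. INTRODUCTION

Cortical populations differ in how strongly they are coupled to their neighbors and in the directions they favor. Directional bias can generate waves and sequences in spiking networks [1]. It is natural to ask whether a bias that is random and short-ranged still matters at large scales. Neural field equations [2] are a suitable setting for this question, and their homogeneous form has been studied with the renormalization group (RG) [3].

Zang *et al.* [4] added a Gaussian quenched anisotropy to the linearized field. At one loop they found, for $d>2$, a stable fixed point with dynamic exponent $z=1$. They left open whether it survives beyond that order.

The linear operator in their model generates a diffusion in a random drift. Weak short-range disorder is known to be irrelevant for this diffusion when $d>2$ [5,6], and this is a theorem for small bounded disorder [7,8]. These results do not exclude a strong-coupling phase, and the theorems do not cover Gaussian disorder. They also do not determine the fluctuations of the driven field. As we shall see, the roughness exponent can change while transport remains diffusive.

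At strong disorder, Sabot [9,10] used a statistical invariance under time reversal to construct an invariant density for random walks in Dirichlet environments. Tóth [11], extending Ref. [12], proved a central limit theorem that applies when the stationary current has a sufficiently integrable stream tensor. He identified the construction of that tensor as the main remaining difficulty.

Here we find the scaling limit of the neural field without perturbation theory. We show that Gaussian anisotropy has a symmetry of Sabot's type, construct the stream tensor, and coarse-grain both the response and the noise. For the model of Ref. [4] the answer is $z=2$ at every disorder strength. We also allow heavy-tailed coupling strengths and obtain a phase diagram with four phases. The value of $z$ in the slowest phase is familiar from reversible trap models [13]. To our knowledge, the limit theorem for the field and its anomalous roughness exponents are new.

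## II. MODEL

The equation studied in Ref. [4] is
$$
\partial_t\phi=(\nu\nabla^2-\mathbf m\cdot\nabla)\phi+I. \tag{1}
$$
Here $\phi$ is the activity and $I$ is space-time white noise of strength $D$. The quenched field $\mathbf m$ is Gaussian, with zero mean and short-range covariance $\delta_{ij}M_0f(r/a)$. For $\mathbf m=0$, Eq. (1) is the Edwards–Wilkinson (EW) equation [14].

### A. Scaling

Rescale $x\to bx$, $t\to b^zt$ and $\phi\to b^\alpha\phi$. Then $\nu\to b^{z-2}\nu$, and the covariance of $\mathbf m$ becomes $b^{2z-2}M_0f(br/a)$. Long wavelengths feel its spatial integral $M$, so
$$
M\to b^{2z-2-d}M,\qquad M/\nu^2\to b^{2-d}M/\nu^2 . \tag{2}
$$
This is the power counting of Refs. [5,6]. Reference [4] keeps $f$ fixed during rescaling. That omits the factor $b^{-d}$ and leads to $z=1$. Equation (2) only concerns weak coupling, so a different method is needed for general $M$.

### B. Model with quenched noise

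We place the populations on $\mathbb Z^d$, $d\ge3$, and consider
$$
d\phi_x=\frac1{\tau_x}(L\phi)_x\,dt+\sqrt D\,dW_x,\qquad
(L\phi)_x=\sum_{y\sim x}w_{xy}(\phi_y-\phi_x), \tag{3}
$$
with $\phi(0)=0$ and independent Brownian motions $W_x$. We write
$$
w_{xy}=c_{xy}e^{\eta_{xy}},\qquad c_{xy}=c_{yx}>0,\qquad \eta_{xy}=-\eta_{yx}.
$$
For $\tau\equiv1$, $c\equiv\nu$ and $\eta_{x,x+e_i}=-m_i/2\nu$, the lowest-order expansion of (3) in gradients and in $\eta$ is (1). Brackets denote averages over quenched variables.

**Assumption (H).** The pairs $(c,\eta)$ on different bonds are independent and identically distributed. Given $c$, the density of $\eta$ is proportional to $e^{-\beta c\cosh\eta}$, for some $\beta>0$. All moments of $c$ and $1/c$ are finite, and $\langle e^{s\eta}\rangle\le e^{\sigma^2s^2/2}$ for some $\sigma<\infty$ and all real $s$.

No parameter is assumed small. One example is $c\equiv\nu$ with any $\beta$. Uniform log-concavity then allows $\sigma^2=1/\beta\nu$.

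*Gaussian anisotropy satisfies (H) at every strength.* On each bond, let the component of $\mathbf m$ along the bond be an independent white noise of strength $M$. Put $b(s)=(2\nu)^{-1}\int_0^sm$, a Brownian motion with variance $\sigma^2s$, where $\sigma^2=M/4\nu^2$. Solve $\nu\phi''-m\phi'=0$ exactly on the bond, and let $(L\phi)_x$ be $\nu$ times the sum of the outgoing derivatives at $x$. This gives
$$
\eta_{xy}=-b(1),\qquad c_{xy}=\nu e^{b(1)}\Big/\int_0^1e^{2b(s)}ds . \tag{4}
$$
For a standard Brownian motion $B$, Yor's formula [15, Theorem 4.1] states that $x=B_t$ and $r=e^{B_t}/\int_0^te^{2B_s}ds$ have a joint density of the form $e^{-r\cosh x}\vartheta(r,t)/r$. Hence $\eta$ has the required conditional law, with $\beta=1/\nu\sigma^2$. The moment conditions hold because $\eta$ is Gaussian and $|\ln(c/\nu)|\le3\max|b|$. Thus (3) and (4), with $\tau\equiv1$, form a lattice regularization of (1).

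The factors $\tau_x\ge1$ describe a second kind of diversity. A population with large $\tau_x$ influences its neighbors normally but responds to them weakly. The $\tau_x$ are independent, identically distributed, and independent of $w$. We assume that either $\langle\tau^2\rangle<\infty$ or
$$
\operatorname{Prob}(\tau>s)=s^{-\kappa}\quad(s\ge1),\qquad 0<\kappa<2,\quad \kappa\notin\{1,d/2\}. \tag{5}
$$

We call a field *regular* if it is a translation-covariant function of $w$ with all moments finite. Regular fields grow sublinearly in $|x|$ almost surely. By comparison with a linear birth process, all random walks below are therefore non-explosive, and their kernels decay faster than any power of distance. If $p_t$ is the kernel generated by $\tau^{-1}L$, the solution of (3) is
$$
\phi_x(t)=\sqrt D\sum_y\int_0^tp_{t-s}(x,y)\,dW_y(s).
$$
We write $\|\cdot\|_p$ for the $L^p$ norm over all random variables, and $C$ for constants that may change from line to line.

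## III. RESULTS

### A. Conserved activity

The deterministic part of (3) conserves a weighted sum of the activities. Our first result controls the weights and the associated current.

**Proposition 1.** *Assume (H). There is a unique positive field $\rho$, with $\rho$ and $1/\rho$ regular and $\langle\rho\rangle=1$, such that $q_{xy}=\rho_xw_{xy}$ satisfies*
$$
\sum_yq_{xy}=\sum_yq_{yx}\equiv q_x . \tag{6}
$$
*Its second moment obeys*
$$
1<\langle\rho^2\rangle\le e^{8\sigma^2\mathcal R_d},\qquad
\mathcal R_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\frac1{2\sum_j(1-\cos k_j)} . \tag{7}
$$
*The current $J_i(x)=q_{x,x+e_i}-q_{x+e_i,x}$ is the curl of a regular antisymmetric tensor:*
$$
J_i(x)=\sum_l\,[H_{li}(x)-H_{li}(x-e_l)]. \tag{8}
$$

The proof is in Appendix A. The conserved weights for (3) are $\pi_x=\rho_x\tau_x$.

### B. Coarse-graining

Set $z=2$ if $\langle\tau\rangle<\infty$, and $z=2/\kappa$ if $\kappa<1$. Put $\gamma=2/z$ and $T=N^z$. For a real Schwartz function $h$ and $\lambda>0$, define the rescaled field, Laplace transformed in time:
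$$
\Phi_N(h,\lambda)=N^{-d-\alpha}\int_0^\infty dt\,e^{-\lambda t}\sum_xh(x/N)\,\phi_x(N^zt). \tag{9}
$$
For fixed disorder these variables are centered and jointly Gaussian. It is therefore enough to find their covariance.

Let $Z$ be the auxiliary walk that jumps from $x$ to $y$ at rate $q_{yx}$. Write $E_y$ for the average over $Z$ started at $y$. By (6), its generator is the transpose of $\rho L$. With $\epsilon=\lambda/T$, the resolvent of (3) is $(\epsilon\pi-\rho L)^{-1}\pi$. Transposing its path expansion gives
$$
\sum_xh(x/N)\int_0^\infty e^{-\epsilon t}p_t(x,y)\,dt=N^2\pi_yv_y,
$$
where
$$
v_y=N^{-2}E_y\int_0^\infty h(Z_t/N)\,e^{-\epsilon\int_0^t\pi(Z_s)ds}\,dt. \tag{10}
$$
Let primes refer to a second pair $(h',\lambda')$. Itô's isometry yields, at fixed disorder,
$$
\operatorname{Cov}(\Phi_N,\Phi_N')=\frac{D}{\lambda+\lambda'}N^{4-z-2d-2\alpha}\,\Sigma_N,\qquad
\Sigma_N=\sum_y\pi_y^2v_yv_y' . \tag{11}
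$$

The sum can be dominated by rare sites at which $v_y$ is far from its typical value. We therefore separate its dependence on $\tau_y$. Define $u_y$ by (10), but with $\pi_y$ replaced by zero in the exponent. Let $G_y^\epsilon$ be the expected time spent at $y$, weighted by the same exponential, for the walk started at $y$. The resolvent identity gives $u_y-v_y=\epsilon\pi_yG_y^\epsilon v_y$. Hence
$$
\Sigma_N=\sum_yX_yu_yu_y',\qquad
X_y=\frac{\pi_y^2}{(1+\epsilon\pi_yG_y^\epsilon)(1+\epsilon'\pi_yG_y^{\epsilon'})}. \tag{12}
$$
Neither $u_y$ nor $G_y^\epsilon$ depends on $\tau_y$. The first holding time gives $G_y^\epsilon\ge1/q_y$. As $\epsilon\downarrow0$, $G_y^\epsilon$ increases to the diagonal Green function $G_y$ of $Z$, which is regular (Appendix B).

**Proposition 2.** *There are constants $\bar\nu,A\in(0,\infty)$, with $A=\langle\tau\rangle$ when this is finite, for which the following holds. Put*
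$$
\bar v=(A\lambda^\gamma-\bar\nu\nabla^2)^{-1}h .
$$
*For all $p,k\ge1$ there is a sequence $\delta_N\to0$ such that, for every $y$,*
$$
\|u_y-\bar v(y/N)\|_p\le\delta_N(1+|y|/N)^{-k}. \tag{13}
$$

The proof is in Appendix C.

### C. Fixed points and critical exponents

**Theorem.** *Let $d\ge3$, assume (H), and choose the exponents from the table.*

| Phase | Condition | $z$ | $\alpha$ |
|---|---|---|---|
| I | $\langle\tau^2\rangle<\infty$ | $2$ | $1-d/2$ |
| II | $d/2<\kappa<2$ (only for $d=3$) | $2$ | $1-d+d/\kappa$ |
| III | $1<\kappa<\min(2,d/2)$ | $2$ | $3-\kappa-d/2$ |
| IV | $0<\kappa<1$ | $2/\kappa$ | $1+1/\kappa-d/2$ |

*Then, as $N\to\infty$,*
$$
\operatorname{Cov}(\Phi_N,\Phi_N')\longrightarrow\frac D{\lambda+\lambda'}\int\bar v\,\bar v'\,d\mu . \tag{14}
$$

- *In phase I, $d\mu=\langle\rho^2\rangle\langle\tau^2\rangle\,dx$.*
- *In phase II, $\mu=\sum_js_j^2\delta_{x_j}$, where $(x_j,s_j)$ is a Poisson process of intensity $\langle\rho^\kappa\rangle\,dx\,\kappa s^{-1-\kappa}ds$.*
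- *In phases III and IV,*
$$
d\mu=\kappa\langle\rho^\kappa G^{\kappa-2}\rangle\left[\int_0^\infty\frac{r^{1-\kappa}\,dr}{(1+\lambda r)(1+\lambda'r)}\right]dx. \tag{15}
$$

*The convergence is in probability in phases I, III and IV. In phase II it is in law, jointly for finitely many test pairs. In every phase the variables (9) converge jointly in law.*

*Proof.* Put $V_y=(\bar v\bar v')(y/N)$ and $e_y=u_yu_y'-V_y$. Then $e_y$ does not depend on $\tau_y$, and it satisfies a bound of the form (13).

*Phase I.* We have $\langle X_y|e_y|\rangle\le\langle\tau^2\rangle\langle\rho_y^2|e_y|\rangle$, and the sum of this over $y$ is $o(N^d)$. Also $X_y\to\pi_y^2$ in $L^1$ by dominated convergence. The mean ergodic theorem gives $N^{-d}\Sigma_N\to\int\bar v\bar v'd\mu$.

*Phases III and IV.* We have $X_y\le\min(\pi_y,Cq_yT)^2$. Given $w$, the probability that $\pi_y>s$ is at most $\rho_y^\kappa s^{-\kappa}$. Averaging over $\tau_y$ alone therefore gives
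$$
\langle X_y^j\rangle_{\tau_y}\le C\rho_y^\kappa(q_yT)^{2j-\kappa},\qquad j=1,2. \tag{16}
$$
Thus $\sum_y\langle X_y|e_y|\rangle=o(N^dT^{2-\kappa})$. Substituting $\pi_y=Tr$, we find
$$
T^{\kappa-2}\langle X_y\rangle_{\tau_y}
=\kappa\rho_y^\kappa\int_{\rho_y/T}^\infty\frac{r^{1-\kappa}\,dr}{(1+\lambda rG_y^\epsilon)(1+\lambda'rG_y^{\epsilon'})}.
$$
By dominated convergence, this tends in $L^1$ to $\kappa\rho_y^\kappa G_y^{\kappa-2}$ times the integral in (15).

Let $X_y^0\le X_y$ be obtained by replacing both Green functions in (12) by $G_y$. The same limit holds for $X_y^0$, so $\langle X_y-X_y^0\rangle=o(T^{2-\kappa})$. Given $w$, the $X_y^0$ are independent. By (16), the conditional variance of $N^{-d}T^{\kappa-2}\sum_yV_yX_y^0$ has mean $O(T^\kappa/N^d)$. This vanishes because $z\kappa<d$. Applying the ergodic theorem to the conditional mean gives $N^{-d}T^{\kappa-2}\Sigma_N\to\int\bar v\bar v'd\mu$.

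*Phase II.* Put $b_N=N^{d/\kappa}$. Since $\langle\min(1,s\tau^2)\rangle\le Cs^{\kappa/2}$,
$$
\Big\langle\min\Big(1,\,b_N^{-2}\sum_y\pi_y^2|e_y|\Big)\Big\rangle
\le CN^{-d}\sum_y\langle\rho_y^\kappa|e_y|^{\kappa/2}\rangle\to0 .
$$
The same estimate with $V_y$ in place of $e_y$ shows that the sites $|y|>RN$ are negligible as $R\to\infty$, uniformly in $N$. For the other sites and any $\delta>0$,
$$
\operatorname{Prob}\Big(\max_{|y|\le RN}\pi_yG_y>\delta T\Big)=O(N^{d-2\kappa})\to0,
$$
so the denominators in (12) tend uniformly to one. Sites with $\pi_y<\delta b_N$ contribute $O(\delta^{2-\kappa})$ in $L^1$ to $b_N^{-2}\sum_yV_y\pi_y^2$.

Finally, given $w$, the points $(y/N,\pi_y/b_N)$ are independent. For a box $\mathcal B$, each has uniformly small probability to lie in $\mathcal B\times(s,\infty)$. For large $N$ their expected number there is
$$
s^{-\kappa}N^{-d}\sum_{y\in N\mathcal B}\rho_y^\kappa\to s^{-\kappa}|\mathcal B|\langle\rho^\kappa\rangle .
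$$
They therefore converge to the stated Poisson process. Letting $\delta\to0$ and $R\to\infty$ gives $b_N^{-2}\Sigma_N\to\int\bar v\bar v'd\mu$ in law, jointly in the test pairs.

In each phase, the tabulated $\alpha$ makes the power of $N$ in (11) equal to the normalization just found. ∎

The limit (14) is the covariance of the solution of
$$
A\,\partial_t^{\gamma}\phi=\bar\nu\nabla^2\phi+\zeta ,
$$
where $\partial_t^\gamma$ has Laplace symbol $\lambda^\gamma$. In phase I, $\zeta$ is space-time white noise. In phase II, it consists of independent white noises located at the points $x_j$. In phases III and IV, it is white in space and is a superposition of exponentially filtered noises with relaxation times $r$. Its late-time spectrum is proportional to
$$
\int_0^\infty\frac{r^{1-\kappa}\,dr}{1+\omega^2r^2}\propto|\omega|^{\kappa-2},
$$
by the classical mechanism for $1/f$ noise [16].

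For $\tau\equiv1$, which is the case of Ref. [4], the conclusion is
$$
z=2,\qquad\alpha=1-\frac d2,\qquad D<D_{\rm eff}=D\langle\rho^2\rangle\le De^{2M\mathcal R_d/\nu^2}
$$
for every $M>0$ and every $d\ge3$.

## IV. SUMMARY

We have obtained the scaling limit of a noisy neural field at arbitrary strength of its quenched anisotropy. Gaussian anisotropy amplifies the large-scale noise but leaves both EW exponents unchanged. The advective fixed point does not occur, even at strong coupling.

Heavy-tailed coupling strengths do change the exponents. In three dimensions $\alpha$ departs from its EW value at $\kappa=2$ and becomes positive below $\kappa=3/2$, while $z=2$ persists down to $\kappa=1$. A measurement of transport alone would miss the first two transitions.

Our proof uses the conditional law in (H). We expect other regularizations of (1) to have the same exponents, but we have not proved this. We have also not treated $d=2$, the phase boundaries, or nonlinear transfer functions.

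## Appendix A: Proof of Proposition 1

We first work on $B_n=\{-n,\dots,n\}^d$ with periodic boundaries, using the variables of the bonds $(x,x+e_i)$ with $x\in B_n$. There (6) has a unique positive solution with spatial mean one, and it is smooth in $\eta$. All constants below are independent of $n$. We write $(\nabla U)_{xy}=U_y-U_x$.

### 1. Time reversal

The following is the analogue for (H) of Sabot's lemma [9].

**Lemma 1.** *Given $c$, the field $\hat\eta=-\eta+\nabla\ln\rho$ has the same law as $\eta$. The map $\eta\mapsto\hat\eta$ preserves $\rho$ and reverses $J$.*

*Proof.* The weights $\hat w_{xy}=c_{xy}e^{\hat\eta_{xy}}=q_{yx}/\rho_x$ define the adjoint $\hat L$ of $L$ in $\ell^2(\rho)$. They have the same $\rho$ and the opposite current, so the map is a smooth involution. Equation (6) reads
$$
\sum_yc_{xy}e^{\hat\eta_{xy}}=\sum_yc_{xy}e^{\eta_{xy}}. \tag{A1}
$$
Summing over $x$ shows that $\sum_{\rm bonds}c\cosh\eta$ is preserved.

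It remains to compute the Jacobian. The derivative of the map preserves the subspace of gradients and acts as $-1$ on the quotient by that subspace. If $\delta\eta=\nabla U$ and $\delta\hat\eta=\nabla\hat U$, differentiating (A1) gives $\hat L\hat U=LU$. Choose $U$ and $\hat U$ with zero $\rho$-mean. On this space $L$ and $\hat L$ are invertible and mutually adjoint, so $\det(\hat L^{-1}L)=1$. The Jacobian therefore has modulus one. ∎

### 2. Moments of the density

As in Ref. [10], we pair the symmetry with a flow of bounded energy. Let $g$ solve $-\nabla^2g=\delta_0-|B_n|^{-1}$, with the lattice Laplacian. By Fourier transformation, $\mathcal R^{(n)}=\sum_{\rm bonds}(\nabla g)^2\to\mathcal R_d$, which is finite for $d\ge3$.

Let $U$ be $\ln\rho$ minus its spatial mean. Then $U_0=\sum_{\rm bonds}\nabla g\,(\eta+\hat\eta)$. The Cauchy–Schwarz inequality and Lemma 1 give, for every real $p$,
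$$
\langle e^{pU_0}\rangle\le\big\langle e^{2p\sum\nabla g\,\eta}\big\rangle\le e^{2p^2\sigma^2\mathcal R^{(n)}}.
$$
Now $\rho_0=e^{U_0}/\overline{e^U}$, where the bar denotes the spatial mean and $\overline{e^U}\ge1$. Using also the Cauchy–Schwarz and Jensen inequalities for the negative moments, we obtain for $p\ge1$
$$
\langle\rho_0^p\rangle\le e^{2p^2\sigma^2\mathcal R^{(n)}},\qquad
\langle\rho_0^{-p}\rangle\le e^{8p^2\sigma^2\mathcal R^{(n)}}. \tag{A2}
$$

Put $a_{xy}=q_{xy}+q_{yx}$, so that $|J|\le a$. Let $\Lambda_R\ge1$ be the maximum of $\rho^{\pm1}$, $a^{\pm1}$ and $1/c$ over the sites of $B_R$ and the bonds touching it. For $R\ge n$, $B_R$ means the whole torus. All these variables have bounded moments, so
$$
\|\Lambda_R\|_p\le C_{p,\delta}R^\delta\qquad\text{for all }p\ge1,\ \delta>0. \tag{A3}
$$

### 3. Averages of the current

**Lemma 2.** *Fix $i$ and $p\ge2$. Let $j_k$ be the $L^p$ norm of the average of $J_i$ over $Q=\{0,\dots,r-1\}^d$, where $r=2^k<n$. Then $j_k\le C_p2^{-4k/3}$.*

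The proof combines a sensitivity estimate, in the manner of Gloria and Otto [17], with the multiscale Poincaré inequality [18].

*Proof.* Put $S_k=1+\sum_{l\le k}2^lj_l$. We may assume $k\ge1$.

*Step 1: sensitivity.* Let $\rho(Q)=\sum_Q\rho$ and $F=\sum_QJ_i/\rho(Q)$. By Lemma 1, $F$ has mean zero given $c$. Let $\theta$ be the antisymmetric bond field equal to one on $(x,x+e_i)$ for $x\in Q$, and zero on the other bonds. Define
$$
\xi_x=\sum_yq_{xy}\theta_{xy}-F\rho_x\mathbf 1_Q(x).
$$
This function is supported in $B_r$, with $\sum\xi=0$ and $\sum|\xi|\le C\Lambda_rr^d$. Let $\chi$ solve $\rho L\chi=-\xi$, with zero mean on $Q$.

Differentiate the identity $\sum\xi=0$ with respect to $\eta$. By (6), the variation of $\rho$ contributes $-\sum\delta\rho\,L\chi=\sum\rho\,(\delta L)\chi$. Therefore
$$
\frac{\partial F}{\partial\eta_{xy}}=\frac{a_{xy}(\theta+\nabla\chi)_{xy}}{\rho(Q)}.
$$
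For a density $e^{-\mathcal U}$ with Hessian $\nabla^2\mathcal U\ge1$, the inequality $\|F-\langle F\rangle\|_p\le C_p\|\,|\nabla F|\,\|_p$ holds with a constant independent of the number of variables [19, Ch. 5]. Given $c$, it applies to the variables $\sqrt{\beta c}\,\eta$. Thus
$$
\|F\|_p\le Cr^{-d}\|\Lambda_r\mathcal D^{1/2}\|_p,\qquad
\mathcal D=\sum_{\rm bonds}\frac{a^2}c(\theta+\nabla\chi)^2. \tag{A4}
$$

*Step 2: total energy.* Let $\mathcal E(\chi)=\sum_{\rm bonds}a(\nabla\chi)^2$. Equation (6) gives
$$
\tfrac12\mathcal E(\chi)=\sum\xi\chi
=\sum_QJ_i\chi-\sum_{x\in Q}q_{x+e_i,x}(\nabla\chi)_{x,x+e_i}-F\sum_Q\rho\chi . \tag{A5}
$$
Let $\Pi_l$ average over the dyadic subcubes of $Q$ of side $2^l$. Let $|\cdot|_Q$ be the $\ell^2$ norm over $Q$, or over the bonds touching $Q$. On $Q$ we have $\chi=\sum_{l<k}(\Pi_l-\Pi_{l+1})\chi$. The Poincaré inequality bounds the norm of the $l$th term by $C2^l|\nabla\chi|_Q$. That term is constant on subcubes of side $2^l$, so $J_i$ may be replaced by $\Pi_lJ_i$ when paired with it.

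We also have $|\chi|_Q\le Cr|\nabla\chi|_Q$ and $r^{d/2}|F|\le\Lambda_r|\Pi_kJ_i|_Q$. The right side of (A5) is thus at most $C\Lambda_r^2Y|\nabla\chi|_Q$, where
$$
Y=r^{d/2}+\sum_{l\le k}2^l|\Pi_lJ_i|_Q .
$$
Using $|\nabla\chi|_Q^2\le\Lambda_r\mathcal E(\chi)$ and Minkowski's inequality, we get
$$
\mathcal E(\chi)\le C\Lambda_r^5Y^2,\qquad\|Y\|_p\le r^{d/2}S_k. \tag{A6}
$$

*Step 3: distant energy.* Let $2r\le R<n$. Let $\chi_-$ and $\chi_+$ be the extreme values of $\chi$ outside $B_R$, and put $\Delta=\chi_+-\chi_-$. Let $\tilde\chi$ be $\chi$ truncated to $[\chi_-,\chi_+]$. Choose a convex $\Psi$ whose derivative is this truncation map minus $\chi_-$. Since $0\le\Psi''\le1$,
$$
\Psi(\chi_y)-\Psi(\chi_x)-\Psi'(\chi_x)(\chi_y-\chi_x)\ge\tfrac12(\tilde\chi_y-\tilde\chi_x)^2 .
$$
Multiply by $q_{xy}$ and sum. The first two terms cancel by (6), which leaves $\mathcal E(\tilde\chi)\le2\Delta\sum|\xi|$.

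By the maximum principle, every connected component of $\{\chi\ge\chi_+\}$ meets $B_r$. One such component reaches outside $B_R$, so $\tilde\chi=\chi_+$ at no fewer than $R/2$ sites of $B_R$. The same holds for $\chi_-$. The Sobolev–Poincaré inequality on $B_R$, with exponent $2d/(d-2)$, then gives $\Delta^2R^{1-2/d}\le C\Lambda_R\mathcal E(\tilde\chi)$. Combining the two bounds, we find
$$
\mathcal E(\tilde\chi)\le C\Lambda_R^3r^{2d}R^{-1/3}. \tag{A7}
$$
This also bounds the energy of $\chi$ on the bonds not touching $B_R$.

*Step 4: recursion.* Take $R_0=r^{8d}$ and split the bonds beyond $B_{R_0}$ into dyadic shells. Equations (A6) and (A7) give
$$
\mathcal D\le C\Lambda_{R_0}^7Y^2+Cr^{2d}\sum_{R=R_0,2R_0,4R_0,\dots}\Lambda_{2R}^5R^{-1/3}.
$$
By (A3), every $L^p$ norm of the last term is at most $Cr^{2d}R_0^{-1/4}=C$.

The event $\Lambda_{R_0}>r^\delta$ has probability smaller than any power of $1/r$. The moments of $Y$ and $\Lambda_{R_0}$ grow at most polynomially in $r$, so this event is negligible. Hence (A4) yields $\|F\|_p\le Cr^{5\delta-d/2}S_k$. The average of $J_i$ over $Q$ is bounded in modulus by both $\Lambda_r|F|$ and $\Lambda_r$. The same truncation therefore gives $j_k\le Cr^{6\delta-d/2}S_k$.

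With $\delta=1/36$ and $d\ge3$ we obtain
$$
j_k\le C2^{-4k/3}S_k,\qquad S_k-S_{k-1}\le C2^{-k/3}S_k .
$$
Beyond a fixed index $k_0$, this implies $S_k\le S_{k-1}/(1-C2^{-k/3})$. The product of these factors converges, and $S_{k_0}$ is bounded by (A2). Thus $S_k$ is bounded. ∎

### 4. Infinite volume

Along a subsequence, $\rho_0^{(n)}$ converges weakly in every $L^p$, $1<p<\infty$. Testing against local functions and using translation invariance on the torus shows that $\rho_x^{(n)}$ converges weakly to the translate of this limit. Equation (6) and $\langle\rho\rangle=1$ pass to the limit by linearity. The bounds (A2) and Lemma 2 pass to the limit by convexity.

If $\rho'$ is another solution with the stated properties, then $\rho'/\rho$ is regular and harmonic for $Z$. Its mean energy per bond vanishes, so it is constant by ergodicity. This proves uniqueness. If $\rho$ were constant, (6) would require $\sum_yc_{xy}\sinh\eta_{xy}=0$, which has probability zero. This completes the proof of (7).

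For a divergence-free field $J$, the difference $J(\cdot+e_j)-J$ is the curl, in the sense of (8), of
$$
\delta_{lj}J_i(\cdot+e_j)-\delta_{ij}J_l(\cdot+e_j).
$$
Let $J^{(k)}(x)$ be the average of the current over $x+\{0,\dots,2^k-1\}^d$. It is divergence-free by (6). The field $J^{(k+1)}$ is an average of translates of $J^{(k)}$, each by at most $d2^k$ unit steps. Hence $J^{(k)}-J^{(k+1)}$ is the curl of a stationary antisymmetric tensor whose $L^p$ norm is at most $C_p2^{-k/3}$. Summing over $k$, and using $J^{(k)}\to0$, proves (8). ∎

## Appendix B: Estimates for the auxiliary walk

By (6), the disorder seen from $Z$ is a stationary process. It is ergodic because all rates are positive [11]. Let $P_t$ be the kernel of $Z$. For the walk started at the origin, let $\ell_t(x)$ be the time spent at $x$ up to time $t$.

**Central limit theorem.** Tóth's theorem [11] concerns stationary, ergodic, nearest-neighbor rates obeying (6). Suppose that their symmetric part $a$ has $a^{\pm1}\in L^1$, and that their antisymmetric part is the curl of a stationary stream tensor $H$ with $H/\sqrt a\in L^2$. Then the walk is the sum of two terms: a martingale satisfying a nondegenerate quenched invariance principle, and a remainder that is $o(\sqrt t)$ in probability.

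Proposition 1 verifies these hypotheses. Uniqueness of $\rho$ and cubic symmetry make the limiting covariance a multiple $2\bar\nu$ of the identity. Thus, for fixed $s>0$,
$$
\sup_x\big|E_0h(x+Z_{N^2s}/N)-(e^{s\bar\nu\nabla^2}h)(x)\big|\to0\quad\text{in probability}. \tag{B1}
$$
Uniformity in $x$ holds because the translates of $h$ are uniformly bounded and Lipschitz.

**Displacement.** We use the forward–backward decomposition of Lyons and Zheng [20]. The $i$th component of the drift of $Z$ is $-J_i(x)+q_{x,x+e_i}-q_{x-e_i,x}$. By (8), it equals $\sum_y\Theta_{xy}$ for a regular antisymmetric bond field $\Theta$.

Sum $\Theta/a$ over the jumps of the path and subtract the compensator. Do the same for the reversed path, which has rates $q_{xy}$. The two jump sums cancel, and the two compensators add up to the integrated drift. Hence $Z_t$ is a sum of three forward or backward martingales with regular rates and jump sizes. Stationarity and the Burkholder–Rosenthal inequality give
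$$
\|Z_t\|_p\le C_p(1+t)^{1/2}. \tag{B2}
$$

**Heat kernel.** We use an anchored Nash argument of the kind introduced in Ref. [21]. Write $P=P_t(0,\cdot)$ and $\mathcal N(t)=\sum P^2$, so that $\dot{\mathcal N}=-\mathcal E(P)$. Put
$$
\mathcal W_t=\sum_xP(x)\sum_{y\sim x}a_{xy}^{-d/2}.
$$
By stationarity, all moments of $\mathcal W_t$ are bounded uniformly in $t$. The inequalities of Jensen, Sobolev and Hölder give, in that order,
$$
\mathcal N^{1+2/d}\le\sum P^{2+2/d}\le C\,|\nabla P^{1+1/d}|^2_{\ell^{2d/(d+2)}}\le C\,\mathcal E(P)\,\mathcal W_t^{2/d}.
$$
Therefore $\frac d{dt}\mathcal N^{-2/d}\ge C^{-1}\mathcal W_t^{-2/d}$. Integrating and using Jensen's inequality, we get $\mathcal N(t)\le Ct^{-d/2-1}\int_0^t\mathcal W_s\,ds$. Hence
$$
\|\mathcal N(t)\|_p\le C_p(1+t)^{-d/2}. \tag{B3}
$$
The same holds for the transposed kernel. By the Cauchy–Schwarz inequality, $P_{2t}(0,0)$ obeys the same bound. Since $d\ge3$, the Green function $G$ is regular.

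**Local times.** For any regular field $\omega$,
$$
\Big\|\sum_x\omega_x\ell_t(x)^j\Big\|_p\le C_pt,\qquad j=1,2. \tag{B4}
$$
For $j=1$ this follows from stationarity. For $j=2$, bound the sum by $2\int_0^t|\omega(Z_s)|\,\ell^+_s\,ds$, where $\ell_s^+$ is the total time spent at the site $Z_s$ after time $s$. Given the past, $\ell_s^+$ is exponential with mean $G(Z_s)$, so stationarity applies again.

For the local times $\ell,\ell'$ of two independent walks in the same disorder, Minkowski's inequality and (B3) give
$$
\Big\|\sum_x\ell_t(x)\ell_t'(x)\Big\|_1\le\Big(\int_0^t\|\mathcal N(s)\|_1^{1/2}ds\Big)^2=O(t^{1/2}). \tag{B5}
$$

## Appendix C: Proof of Proposition 2

By translation invariance, $u_y$ has the law of $\int_0^\infty F_N(s)\,ds$, where
$$
F_N(s)=E_0\Big[h\Big(\frac{y+Z_t}N\Big)K_t\Big],\qquad
K_t=\exp\Big(-\epsilon\sum_{x\ne0}\rho_x\tau_x\ell_t(x)\Big),\qquad t=N^2s .
$$
Let $\psi(r)=-\ln\langle e^{-r\tau}\rangle$. As $r\to0$, $\psi(r)\sim A_0r^\gamma$, with $A_0=\langle\tau\rangle$ if this is finite and $A_0=\Gamma(1-\kappa)$ otherwise. Note that $\epsilon^\gamma=\lambda^\gamma N^{-2}$. The walk does not depend on $\tau$, so
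$$
\langle K_t\rangle_\tau=\exp\Big(-\sum_{x\ne0}\psi\big(\epsilon\rho_x\ell_t(x)\big)\Big). \tag{C1}
$$

*Step 1: a uniform bound.* Put $\mathcal M_t=\sum_x\min(1,\rho_x\ell_t(x))$. The Cauchy–Schwarz inequality gives
$$
t^2\le\mathcal M_t\sum_x\big[\ell_t(x)^2+\ell_t(x)/\rho_x\big].
$$
By (B4), all moments of $t/\mathcal M_t$ are bounded uniformly in $t$. Moreover $\psi(\epsilon r)\ge C^{-1}N^{-2}\min(1,r)$, so (C1) is at most $C\exp(-s\mathcal M_t/Ct)$. As $K_t\le1$, every $\|K_t\|_p$ decays faster than any power of $s$, uniformly in $N$. Together with (B2) and the decay of $h$, this gives
$$
\|F_N(s)\|_p\le C_{p,k}(1+s)^{-2}(1+|y|/N)^{-k}. \tag{C2}
$$

*Step 2: the mean over $\tau$.* The functional $\sum_x(\rho_x\ell_t(x))^\gamma$ is increasing and subadditive in time. It is integrable, being at most the number of visited sites plus $\sum_x\rho_x\ell_t(x)$. By Kingman's subadditive ergodic theorem, its ratio to $t$ converges almost surely to a constant $A_1$. This constant is positive because the functional dominates $\mathcal M_t$. For $\gamma=1$ it equals $\langle\rho\rangle=1$. Set $A=A_0A_1$.

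Fix $s>0$. By (B4) with $j=2$, $\max_x\epsilon\rho_x\ell_t(x)\to0$ in probability. We may therefore replace $\psi(r)$ by $A_0r^\gamma$ in (C1) and restore the term $x=0$. It follows that (C1) converges in probability to $e^{-A\lambda^\gamma s}$. By (B1),
$$
\langle F_N(s)\rangle_\tau-e^{-A\lambda^\gamma s}(e^{s\bar\nu\nabla^2}h)(y/N)\to0 \tag{C3}
$$
in probability, uniformly in $y$.

*Step 3: the variance over $\tau$.* The average $\langle F_N(s)^2\rangle_\tau$ involves two independent walks, with $\ell+\ell'$ in place of $\ell$ in (C1). We have
$$
0\le\sum(\rho\ell)^\gamma+\sum(\rho\ell')^\gamma-\sum(\rho\ell+\rho\ell')^\gamma\le\sum\rho^\gamma(\ell\ell')^{\gamma/2}.
$$
By Hölder's inequality, the right side is at most
$$
\Big(\sum\ell\ell'\Big)^{\gamma/2}\Big(\sum_{x:\,\ell(x)>0}\rho_x^{2\gamma/(2-\gamma)}\Big)^{1-\gamma/2}.
$$
The first sum has mean $O(t^{1/2})$ by (B5). The second is bounded by the term at the origin plus a sum over the jumps of the walk, so it has mean $O(t)$. The product therefore has mean $o(t)$.

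Thus the two-walk version of (C1) converges to $e^{-2A\lambda^\gamma s}$, and the variance of $F_N(s)$ over $\tau$ tends to zero. Since $F_N(s)$ is bounded, (C3) holds for $F_N(s)$ itself in every $L^p$, uniformly in $y$.

Integrating over $s$, with (C2) as the dominating bound, gives $\sup_y\|u_y-\bar v(y/N)\|_p\to0$. By (C2) and the decay of $\bar v$, the same norm is at most $C(1+|y|/N)^{-2k}$. The geometric mean of these two bounds is (13). ∎
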